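# Nash Equilibrium Outcomes of the Deferred Acceptance Mechanism

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which matchings are pure Nash equilibrium outcomes of the student-proposing deferred acceptance mechanism, with or without a limit on the length of students' lists. An individually rational matching is an equilibrium outcome if and only if each of its blocking pairs can be answered by reassigning students outside the blocking student's school, and the answers are mutually consistent. The same condition describes the Chinese parallel mechanisms, whose equilibrium outcomes depend only on the length of the first choice band. Raising the limit by one can create new equilibrium outcomes until students can list every school. For every limit above one, recognizing an equilibrium outcome is NP-complete, and deciding whether all equilibrium outcomes are stable is coNP-complete.

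## 1 Introduction

Many admission systems run the student-proposing deferred acceptance (DA) algorithm on short lists. Applicants may rank twelve schools in Washington, D.C., and eight in Ghana (Arribillaga et al., 2026). Many Chinese provinces have used a parallel mechanism, which runs DA on successive bands of each list and makes assignments final after each band (Chen and Kesten, 2017). In both designs students must decide what to leave out or postpone, so the outcome is usually predicted through the induced preference revelation game.

Which matchings are equilibrium outcomes of this game? For the Boston mechanism, they are exactly the stable matchings (Ergin and Sönmez, 2006). For DA, the known answers are partial. Haeringer and Klijn (2009) show that every stable matching is an equilibrium outcome and that the set of equilibrium outcomes weakly grows with the limit. They also identify the priorities under which no unstable outcome arises at any preference profile. Gimbert et al. (2021) give a sufficient condition for a given market to have a single equilibrium outcome. To our knowledge, no earlier result says which unstable matchings are equilibrium outcomes of a given market, even when lists are unrestricted.

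Example 1 shows that the answer cannot be read off the blocking pairs.

**Example 1.** There are three students, $1,2,3$, and three schools, $a,b,c$, with one seat each. Student 1 finds only $a$ acceptable, and student 2 only $b$. Student 3 finds $a$ and $c$ acceptable and prefers $a$. We compare two priority profiles.

| $\succ_a$ | $\succ_b$ | $\succ_c$ | | $\succ'_a$ | $\succ'_b$ | $\succ'_c$ |
|---|---|---|---|---|---|---|
| 2 | 1 | 3 | | 2 | 3 | 1 |
| 3 | 2 | 1 | | 3 | 2 | 3 |
| 1 | 3 | 2 | | 1 | 1 | 2 |

Let $\mu=((1,a),(2,b),(3,c))$. Under both profiles, $(3,a)$ is the only blocking pair of $\mu$, and both profiles contain a cycle in the sense of Ergin (2002).

Under $\succ$, the lists $(a,b)$, $(b,a)$ and $(c)$ form an equilibrium with outcome $\mu$. If student 3 applies to $a$, she displaces student 1. Student 1 then displaces student 2 at $b$, and student 2 takes $a$ from student 3.

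Under $\succ'$, no equilibrium has outcome $\mu$. Student 3 can lose $a$ only to student 2, and nobody except student 3 can push student 2 out of $b$. □

In the first case, the claim of student 3 is defeated by an exchange that does not involve her own school. We call such an exchange an *answer* to her claim. When there are several claims, their answers must all be generated by one profile of lists. We express this requirement as an acyclicity condition that involves only the answers and the priorities. A family of answers that satisfies it is a *defense*.

We obtain three main results.

The first is the characterization (Theorem 1). An individually rational matching is an equilibrium outcome of DA with limit $k$ if and only if it has a defense in which no student occupies more than $k$ schools. The same holds for every parallel mechanism whose first band has length $k$.

The second shows that the nested sets of Haeringer and Klijn do not stop growing early (Theorem 2). For every $k\ge2$, some market with just $k$ schools has an outcome that is sustained with limit $k$ but not with limit $k-1$.

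The third shows that the search for a defense cannot be replaced by a simple test (Theorem 3). For every $k\geq 2$, recognizing an equilibrium outcome is NP-complete, even when the matching has a single blocking pair.

Section 2 sets up the model. Sections 3, 4 and 5 present the three results. Section 6 treats tractable cases and the scope of the analysis, Section 7 discusses earlier work, and Section 8 concludes. Appendix A contains the proofs.

## 2 Model

A **school choice problem** $E=(I,S,q,\succ,R)$ (Abdulkadiroğlu and Sönmez, 2003) consists of:

- a finite set $I$ of **students** and a finite set $S$ of **schools**;
- a **quota** $q_s\ge1$ for each school $s$;
- a strict **priority order** $\succ_s$ over $I$ for each school $s$;
- a strict **preference** $R_i$ over $S\cup\{\varnothing\}$ for each student $i$, where $\varnothing$ means being unassigned.

We write $P_i$ for the strict part of $R_i$. We represent $\succ_s$ by distinct **scores** $\pi_s(i)\in\{1,\dots,|I|\}$, where a higher score means higher priority.

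A **matching** is a map $\mu:I\to S\cup\{\varnothing\}$ with $|\mu^{-1}(s)|\le q_s$ for every school $s$. School $s$ is **full** if equality holds. The **cutoff** of $s$ at $\mu$ is

$$
c_s(\mu)=\begin{cases}\min\{\pi_s(i): \mu(i)=s\}&\text{if } s \text{ is full},\\ 0&\text{otherwise.}\end{cases}
$$

School $s$ **admits** $i$ at $\mu$ if $\pi_s(i)\ge c_s(\mu)$. In particular, a school admits its own students, and a school with an empty seat admits everyone.

A matching $\mu$ is **individually rational** if $\mu(i)\mathrel{R_i}\varnothing$ for all $i$. A pair $(j,s)$ is a **blocking pair** of $\mu$ if $s\mathrel{P_j}\mu(j)$ and $s$ admits $j$ at $\mu$. We call $\mu(j)$, which may be $\varnothing$, the **home** of this pair. A matching is **stable** if it is individually rational and has no blocking pair. The set of stable matchings is $\mathcal S(E)$.

### 2.1 Mechanisms

Each student reports a **list**, which is a possibly empty sequence of distinct schools. A matching $\eta$ is **stable at a list profile** $Q$ if every student $i$ receives the first school on $Q_i$ that admits her at $\eta$, and is unassigned when there is none. This is ordinary stability with respect to the reported preferences.

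In the **DA algorithm**, every student who is not currently held applies to the next school on her list. Each school holds its highest-priority applicants up to its quota and rejects the others. The algorithm stops when no further application can be made. We write $DA(Q)$ for the result.

For $k\in\{1,2,\dots,\infty\}$, the **DA mechanism with limit $k$** accepts lists of length at most $k$ and outputs $DA(Q)$.

The **parallel mechanism with band lengths** $(k_1,k_2,\dots)$ accepts lists of any length (Chen and Kesten, 2017). It cuts each list into consecutive bands of these lengths. Round $r$ runs DA on the students who are still unassigned, using their $r$-th bands and the remaining seats. Assignments made in a round are final. The Boston mechanism is the case in which every band has length one.

A list profile is a (pure) **Nash equilibrium** if no student can obtain an assignment she strictly prefers by changing her own list. We denote by $\mathcal O_k(E)$ the set of Nash equilibrium outcomes of the DA mechanism with limit $k$.

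## 3 Equilibrium Outcomes and Defenses

Fix a matching $\mu$. A **reassignment** of $\mu$ is a matching that assigns the same students as $\mu$ and gives each school the same number of students.

**Definition 1.** A reassignment $\lambda$ **answers** a blocking pair $(j,s)$ of $\mu$ if

1. $s$ does not admit $j$ at $\lambda$, and
2. $\lambda^{-1}(\mu(j))=\mu^{-1}(\mu(j))$.

Condition 2 holds automatically when $j$ is unassigned. A blocking pair whose school has an empty seat has no answer.

Now let $\Lambda$ be a family of reassignments that contains $\mu$. For a student $i$ assigned by $\mu$, let $\Lambda(i)=\{\lambda(i):\lambda\in\Lambda\}$. For distinct $a,b\in\Lambda(i)$, write $a\rhd_i b$ if either

- $a=\mu(i)$, or
- there is $\lambda\in\Lambda$ such that $\lambda(i)=a$ and $b$ admits $i$ at $\lambda$.

In the second case, $i$ is placed at $a$ although $b$ is open to her, so her list would have to put $a$ before $b$.

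**Definition 2.** The family $\Lambda$ is **coherent** if every relation $\rhd_i$ is acyclic. Its **width** is $\max_i|\Lambda(i)|$. It is a **defense** of $\mu$ if it is coherent and every blocking pair of $\mu$ is answered by some member of $\Lambda$.

These definitions refer to no mechanism and no strategies. True preferences matter only through the set of blocking pairs.

**Theorem 1.** *Fix a problem $E$, a limit $k\in\{1,2,\dots,\infty\}$, and any parallel mechanism with $k_1=k$. For every matching $\mu$, the following are equivalent.*

1. *$\mu$ is a Nash equilibrium outcome of the DA mechanism with limit $k$.*
2. *$\mu$ is a Nash equilibrium outcome of the parallel mechanism.*
3. *$\mu$ is individually rational and has a defense of width at most $k$.*

*When they hold, the defense can be chosen to consist of $\mu$ and, for each home, one reassignment that answers all blocking pairs with that home.*

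The argument runs as follows. Given a defense, let each student list $\Lambda(i)$ in an order that extends $\rhd_i$. Everyone then receives her first listed school, and every member of $\Lambda$ is stable at these lists. Suppose that $j$ tries to obtain $s$. Deleting $j$ from an answer to $(j,s)$ gives a matching that is stable when $j$ lists only $s$ and that leaves her unassigned. The rural hospital theorem then shows that her attempt fails.

Conversely, take an equilibrium and let $j$ list only $s$. She is rejected, so some cutoffs rise. A counting argument shows that the schools whose cutoffs rise hold the same set of students before and after the deviation. Since $j$ is no longer assigned, her school is not among them. Keeping the changes at those schools and discarding all other changes gives an answer.

**Remark 1.** A defense of width one contains only $\mu$. For $k=1$, Theorem 1 therefore recovers $\mathcal O_1(E)=\mathcal S(E)$ and the theorem of Ergin and Sönmez (2006). It also shows that the bands after the first have no effect on the set of equilibrium outcomes. □

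## 4 The Length of the Lists

The last statement of Theorem 1 bounds the list length that an outcome needs.

**Corollary 1.** *If $\mu\in\mathcal O_\infty(E)$ and the blocking pairs of $\mu$ have $r$ distinct homes, then $\mu\in\mathcal O_{r+1}(E)$.*

For example, lists of length two suffice whenever only unassigned students block. One might expect a fixed length to suffice in general, because a student is assigned to only one school. The next result shows that none does.

**Theorem 2.** *For every $k\ge2$, there is a problem $E$ with exactly $k$ schools and quotas at most two such that $\mathcal O_{k-1}(E)\subsetneq\mathcal O_k(E)$.*

The construction has $k-1$ blocking pairs, one at each of the schools $2,\dots,k$. The claim at school $r$ can be answered only by moving one particular student, who starts at school 1, to school $r$. That student must therefore list all $k$ schools.

The number of schools is the smallest possible, since a limit of at least $|S|$ has no effect. The example also shows that the bound in Corollary 1 is tight for every $r\geq1$.

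**Remark 2.** Under truthful reporting, longer bands make the parallel mechanism more stable (Chen and Kesten, 2017). The comparison of equilibrium outcomes goes the other way. By Theorems 1 and 2, lengthening the first band keeps every equilibrium outcome and can add new ones at every step. All the added outcomes are unstable. □

## 5 Recognizing Equilibrium Outcomes

An unstable matching can be exposed by pointing to a single student or pair. We now show that failing to be an equilibrium outcome has no comparable short certificate, unless $\mathrm{NP}=\mathrm{coNP}$.

**Theorem 3.** *Fix $k\in\{2,3,\dots,\infty\}$. Given $E$ and $\mu$, deciding whether $\mu\in\mathcal O_k(E)$ is NP-complete. It remains NP-complete in each of the following cases.*

1. *All quotas are one, and $\mu$ has exactly two blocking pairs.*
2. *$\mu$ has exactly one blocking pair, and its student is unassigned.*

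The two cases are hard for different reasons. In the first, each claim is answered by a cycle of students, and coherence forces the two cycles to be disjoint. This encodes the directed two-path problem. In the second, a student can leave a school only if all her lower-priority classmates leave as well. This encodes exact cover.

The first construction also settles the complexity of asking whether DA implements the stable matchings in a given market.

**Corollary 2.** *Fix $k\in\{2,3,\dots,\infty\}$. Deciding whether $\mathcal O_k(E)=\mathcal S(E)$ is coNP-complete, and so is deciding whether $\mathcal O_k(E)$ is a singleton. Both statements hold even when all quotas are one and the stable matching is unique.*

**Remark 3.** Gimbert et al. (2021) observe that a unique stable matching is necessary for a unique equilibrium outcome, and that $\alpha$-reducibility is sufficient. By Corollary 2, no condition checkable in polynomial time is both necessary and sufficient, unless $\mathrm P=\mathrm{NP}$. □

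## 6 Discussion

### 6.1 Tractable Cases

Theorem 1 yields algorithms in two cases. The first shows that the two blocking pairs in part 1 of Theorem 3 cannot be reduced to one.

**Proposition 1.** *For every $k$, whether $\mu\in\mathcal O_k(E)$ can be decided in polynomial time if*

1. *all quotas are one and all blocking pairs of $\mu$ have the same home, or*
2. *the number of schools is fixed.*

### 6.2 The Extent of Instability

The requirement of a defense does little to limit the number of blocking pairs.

**Proposition 2.** *With $n\geq2$ students and $n$ schools of quota one, an equilibrium outcome has at most $n(n-2)$ blocking pairs. For even $n$, this bound is attained with limit two.*

### 6.3 Dominated Strategies

We study all pure Nash equilibria, as in the main results of Ergin and Sönmez (2006) and Haeringer and Klijn (2009). The lists built from a defense may be weakly dominated, and may contain unacceptable schools that are never reached in equilibrium. An outcome of an undominated equilibrium must have a defense, but we do not claim the converse.

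## 7 Related Literature

The closest work is Haeringer and Klijn (2009), which builds on Romero-Medina (1998). They prove that equilibria are nested in the limit. They also show that, for limits above one, the acyclicity condition of Ergin (2002) is necessary and sufficient for all equilibrium outcomes to be stable at every preference profile. Chen and Kesten (2011) establish nested equilibria for the family that runs from the Boston mechanism to DA. Theorem 1 identifies each of these sets of outcomes at a given profile, and Theorem 2 shows that every inclusion can be strict.

Several papers study particular unstable equilibria. Sotomayor (2008) shows that they occur in admission games. Bando (2014) supports the efficiency-adjusted matching of Kesten (2010) by a strictly strong equilibrium. Dur and Morrill (2020) examine equilibria that improve on the truthful outcome.

The idea that a claim can be defeated by the rejection chain it starts appears in Kesten (2010), and it is the basis of essential stability (Troyan et al., 2020). In that notion the chain follows true preferences. In our setting it follows reported lists, which must be chosen to defeat all claims at once. This choice is the source of both coherence and the hardness results.

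Our proofs use three known techniques. Testing an equilibrium against one-school and empty lists is used by Haeringer and Klijn (2009), and by Xie (2024) within a single round of a multi-round DA mechanism. Lemma 3 below adapts the lattice argument for cutoffs (Azevedo and Leshno, 2016) to two different list profiles. Coherence is a rationalizability condition in the spirit of Echenique (2008), with one side's rankings given.

Shen et al. (2015) prove hardness results for strong equilibria when the receiving side manipulates DA. We consider ordinary equilibria when the proposing side is strategic.

## 8 Conclusion

The equilibrium outcomes of DA are the individually rational matchings that have a defense, and a limit on list length acts only by bounding the width of the defense. This description covers constrained DA and the parallel mechanisms at once. It shows that every additional position on the list can matter, and that equilibrium outcomes are computationally hard to recognize as soon as students can list two schools.

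A characterization of the outcomes of undominated equilibria under a binding limit remains open. It would also be useful to know how many unstable equilibrium outcomes arise when priorities are drawn by independent lotteries.

## Appendix A: Proofs

We use the following classical facts.

**Lemma 1** (Gale and Shapley, 1962; Roth, 1984; Gale and Sotomayor, 1985). *Let $Q$ be a list profile.*

1. *$DA(Q)$ is stable at $Q$, and every student ranks it, according to $Q_i$, at least as high as any other matching stable at $Q$.*
2. *All matchings stable at $Q$ assign the same students and give each school the same number of students.*

The next lemma translates coherence into lists.

**Lemma 2.** *Let $\Lambda\ni\mu$ be a family of reassignments of $\mu$.*

1. *$\Lambda$ is coherent if and only if there is a list profile $L$ at which every member of $\Lambda$ is stable, such that $L_i$ begins with $\mu(i)$ for assigned students and is empty for the others. In that case $L_i$ can be taken to be an ordering of $\Lambda(i)$.*
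2. *If $\Lambda$ is coherent, $\lambda\in\Lambda$ and $\lambda(i)\ne\mu(i)$, then $\mu(i)$ does not admit $i$ at $\lambda$.*
3. *If $\Lambda$ is coherent, then every school in $\Lambda(i)$ admits $i$ at $\mu$.*

*Proof.* For part 1, suppose that $\Lambda$ is coherent, and let $L_i$ be a linear extension of $\rhd_i$. It begins with $\mu(i)$. If a school $b$ preceding $\lambda(i)$ admitted $i$ at $\lambda$, we would have $\lambda(i)\rhd_i b$, contrary to the choice of $L_i$. So every $\lambda\in\Lambda$ is stable at $L$. Conversely, given such a profile $L$, the relation $a\rhd_i b$ implies that $a$ precedes $b$ on $L_i$. Hence $\rhd_i$ is acyclic.

If part 2 failed, we would have both $\lambda(i)\rhd_i\mu(i)$ and $\mu(i)\rhd_i\lambda(i)$.

For part 3, let $\lambda(i)=a\ne\mu(i)$. School $a$ has equally many students under $\lambda$ and $\mu$, so some $i'\in\mu^{-1}(a)$ leaves it under $\lambda$. By part 2,
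$$\pi_a(i)\ge c_a(\lambda)>\pi_a(i')\ge c_a(\mu).\qquad\square$$

**Lemma 3.** *Let $\eta$ be stable at $Q$ and let $\nu$ be stable at $Q'$. Suppose that $Q'_i=Q_i$ for every student assigned by $\nu$. Put $A=\{a\in S:c_a(\nu)>c_a(\eta)\}$.*

1. *$\eta^{-1}(A)=\nu^{-1}(A)$, and every school in $A$ is full under both matchings.*
2. *Let $\eta\vee\nu$ agree with $\nu$ on $\eta^{-1}(A)$ and with $\eta$ on all other students. Then $\eta\vee\nu$ is a matching stable at $Q$, and $c_a(\eta\vee\nu)=\max\{c_a(\eta),c_a(\nu)\}$ for every $a$.*

*Proof.* Let $\nu(i)=a\in A$. Then $a$ is on $Q_i$ and admits $i$ at $\eta$, so $\eta(i)$ is $a$ or a school $b$ that precedes $a$. In the latter case $b$ admits $i$ at $\eta$ but not at $\nu$, so $b\in A$. Thus $\nu^{-1}(A)\subseteq\eta^{-1}(A)$.

Schools in $A$ have positive cutoffs at $\nu$, so they are full under $\nu$. Therefore
$$\sum_{a\in A}q_a=|\nu^{-1}(A)|\le|\eta^{-1}(A)|\le\sum_{a\in A}q_a ,$$
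which proves part 1.

Under $\eta\vee\nu$, a school in $A$ has the students it has under $\nu$, and any other school has the students it has under $\eta$. So $\eta\vee\nu$ is a matching with the stated cutoffs. A student in $\eta^{-1}(A)$ has the same list in both profiles, and no school preceding $\nu(i)$ admits her at $\nu$. For any other student, no school preceding $\eta(i)$ admits her at $\eta$; if she is unassigned, this applies to her whole list. The cutoffs of $\eta\vee\nu$ are at least those of both matchings, so it is stable at $Q$. □

### A.1 Proof of Theorem 1

We treat both mechanisms together by viewing DA with limit $k$ as a mechanism that stops after the first round.

**Step 1: A defense gives an equilibrium.** Let $\mu$ be individually rational, and let $\Lambda$ be a defense of width at most $k$. Take the profile $L$ of Lemma 2, with $L_i$ an ordering of $\Lambda(i)$. All lists fit in the first band. Each assigned student lists $\mu(i)$ first, so the outcome is $\mu$.

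By individual rationality, a profitable deviation must give some student $j$ a school $s$ with $s\mathrel{P_j}\mu(j)$. Fix such $j$ and $s$, and put $h=\mu(j)$. If $(j,s)$ blocks $\mu$, let $\lambda\in\Lambda$ be an answer to it. Otherwise let $\lambda=\mu$. In both cases $s$ does not admit $j$ at $\lambda$, and $\lambda^{-1}(h)=\mu^{-1}(h)$.

Let $\lambda^-$ be obtained from $\lambda$ by leaving $j$ unassigned. We claim that $\lambda^-$ is stable at $((s),L_{-j})$. The cutoffs of $\lambda^-$ and $\lambda$ can differ only at $h$. Since $s\neq h$, school $s$ does not admit $j$ at $\lambda^-$.

For $i\ne j$, it remains to check that $h$ does not precede $\lambda(i)$ on $L_i$. Suppose that $h$ is on $L_i$. By part 3 of Lemma 2, $h$ admits $i$ at $\mu$. Since $c_h(\lambda)=c_h(\mu)$, it also admits her at $\lambda$. As $\lambda$ is stable at $L$, school $h$ cannot precede $\lambda(i)$. This proves the claim.

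Suppose that some list gives $j$ school $s$ in the first round. The first-round matching is then also stable at $((s),L_{-j})$. It assigns $j$ while $\lambda^-$ does not, which contradicts Lemma 1.

Suppose instead that $j$ is unassigned after the first round. The first-round matching is then stable at the profile in which $j$ has the empty list and the others report $L_{-j}$. The matching obtained from $\mu$ by leaving $j$ unassigned is stable at that profile too. School $s$ is full under $\lambda$, hence under $\mu$, and $s\neq h$. By Lemma 1, $s$ is full after the first round, so $j$ cannot obtain it later.

Hence $L$ is an equilibrium of both mechanisms.

**Step 2: An equilibrium gives answers.** Let $Q$ be an equilibrium of either mechanism, with outcome $\mu$. Since a student can report the empty list, $\mu$ is individually rational. Let $Q^1$ be the profile of first bands, and let $\eta_0=DA(Q^1)$. Every student assigned by $\eta_0$ has the same school under $\mu$.

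For each blocking pair $(j,s)$ of $\mu$, put $\nu_{j,s}=DA((s),Q^1_{-j})$. Listing only $s$ is not profitable for $j$, so $\nu_{j,s}$ leaves her unassigned. Consequently
$$c_s(\nu_{j,s})>\pi_s(j).\tag{1}$$

Fix a home $h$. Start from $\eta=\eta_0$. For each blocking pair $(j,s)$ with home $h$ in turn, replace $\eta$ by $\eta\vee\nu_{j,s}$. Lemma 3 applies at every step, because $\eta$ remains stable at $Q^1$ and $\nu_{j,s}$ does not assign $j$. Call the final matching $\eta_h$.

By Lemma 3, $\eta_h$ is a reassignment of $\eta_0$, and a school that is not full under $\eta_0$ never changes its students. Cutoffs never fall during the process, so (1) gives
$$c_s(\eta_h)>\pi_s(j)\quad\text{for every blocking pair $(j,s)$ with home } h.\tag{2}$$

If $h$ is a school, its students never change either. We have just seen this when $h$ is not full under $\eta_0$. If $h$ is full under $\eta_0$, then $\eta_0^{-1}(h)=\mu^{-1}(h)$. Consider the step for $(j,s)$, and assume that $h$ has not changed so far. Then $\eta(j)=h$, while $j\notin\nu_{j,s}^{-1}(A)=\eta^{-1}(A)$. So $h\notin A$, and $h$ does not change at this step.

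Define $\lambda_h(i)=\eta_h(i)$ for students assigned by $\eta_0$, and $\lambda_h(i)=\mu(i)$ for all others. A school that is full under $\eta_0$ receives nobody in later rounds, so it has the same students under $\lambda_h$ as under $\eta_h$. Any other school has the same students under $\lambda_h$ as under $\mu$, and has cutoff zero at $\eta_h$. It follows that $\lambda_h$ is a reassignment of $\mu$, that $\lambda_h^{-1}(h)=\mu^{-1}(h)$, and that
$$c_a(\lambda_h)\ge c_a(\eta_h)\quad\text{for every school }a.\tag{3}$$
By (2) and (3), $\lambda_h$ answers all blocking pairs with home $h$.

**Step 3: The answers are coherent.** Let $\Lambda$ consist of $\mu$ and the matchings $\lambda_h$. Define lists as follows.

- If $\eta_0$ assigns $i$, all schools in $\Lambda(i)$ are on $Q^1_i$. Let $L_i$ list them in the order of $Q_i^1$. By part 1 of Lemma 1, $L_i$ begins with $\eta_0(i)=\mu(i)$.
- If $i$ is assigned in a later round, let $L_i=(\mu(i))$.
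- If $\mu$ leaves $i$ unassigned, let $L_i$ be empty.

The matching $\mu$ is stable at $L$. A school that precedes $\lambda_h(i)$ on $L_i$ precedes $\eta_h(i)$ on $Q_i^1$. It therefore does not admit $i$ at $\eta_h$, nor, by (3), at $\lambda_h$. So every $\lambda_h$ is stable at $L$, and $\Lambda$ is coherent by Lemma 2.

Every list $L_i$ has length at most $k$, so $\Lambda$ has width at most $k$. It also has the form required in the last statement of the theorem. □

Corollary 1 follows because this defense has at most $r+1$ members, and hence width at most $r+1$.

### A.2 Proof of Theorem 2

The schools are $1,\dots,k$. Schools 1 and 2 have one seat, and the others have two. The students are $x_1,\dots,x_k$ and $y_2,\dots,y_k$.

Student $x_r$ finds only school $r$ acceptable. For $r<k$, student $y_r$ finds only $r$ and $r+1$ acceptable and prefers $r$. Student $y_k$ finds only $k$ acceptable.

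School 1 ranks $x_2$ first and $x_1$ second. For $r\ge2$, the priority order of school $r$ begins
$$y_{r-1},\quad x_{r+1},\quad x_1,\quad y_r,\quad x_r,$$
where names that do not exist are omitted. All remaining students come afterwards.

Let $\mu(x_r)=r$ for all $r$, let $\mu(y_r)=r+1$ for $r<k$, and let $\mu(y_k)=\varnothing$. This matching is individually rational. Its blocking pairs are $(y_r,r)$ for $2\le r\le k$.

*A defense of width $k$.* For $2\le r\le k$, let $\lambda_r$ move $x_1$ to school $r$ and move $x_l$ to school $l-1$ for $2\le l\le r$. It leaves everyone else in place. All students at school $r$ then outrank $y_r$, and the home of $y_r$ is unchanged. So $\lambda_r$ answers $(y_r,r)$.

Give $x_1$ the list $(1,2,\dots,k)$, and give $x_l$ the list $(l,l-1)$ for $l\ge2$. Let each $y_l$ list only her school under $\mu$, if she has one. Under $\lambda_r$, each school $l<r$ is full of students who outrank $x_1$. Each school $l$ with $2\le l\le r$ is full of students who outrank $x_l$. So every $\lambda_r$ is stable at these lists. By Lemma 2, $\{\mu,\lambda_2,\dots,\lambda_k\}$ is a defense of width $k$.

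*No narrower defense exists.* An answer to $(y_r,r)$ must fill school $r$ with students from $\{y_{r-1},x_{r+1},x_1\}$. Student $x_{r+1}$ is unavailable: either she does not exist, or she attends the home of $y_r$ and must stay there. For $r=2$, this leaves only $x_1$ for the single seat. For $r\ge3$, it leaves only $y_{r-1}$ and $x_1$ for the two seats.

Thus every answer to $(y_r,r)$ places $x_1$ at school $r$, and every defense $\Lambda$ has $\Lambda(x_1)=\{1,\dots,k\}$. By Theorem 1, $\mu\in\mathcal O_k(E)\setminus\mathcal O_{k-1}(E)$. The inclusion $\mathcal O_{k-1}(E)\subseteq\mathcal O_k(E)$ also follows from Theorem 1. □

### A.3 Proof of Theorem 3

By Theorem 1, an equilibrium outcome has a defense with at most $|S|+2$ members. Such a defense can be checked in polynomial time, so the problem is in NP.

In each reduction below, a yes-instance gives a defense of width two, and a no-instance gives no defense of any width. The reductions therefore work for every $k\ge2$.

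**Part 1.** Given a directed graph and four distinct vertices $u_1,v_1,u_2,v_2$, it is NP-complete to decide whether there are vertex-disjoint paths from $u_1$ to $v_1$ and from $u_2$ to $v_2$ (Fortune et al., 1980).

Delete the arcs entering $u_1$ or $u_2$ and the arcs leaving $v_1$ or $v_2$. Merge $u_1$ with $v_1$ into a vertex $a$, and merge $u_2$ with $v_2$ into a vertex $b$. Then subdivide every arc once, and call the resulting graph $G$. The paths exist if and only if $G$ has vertex-disjoint directed cycles $C\ni a$ and $C'\ni b$. Because of the subdivision, $a$ and $b$ are not adjacent, and $G$ has the following property:

> (∗) If a vertex $y$ has two or more out-neighbors, then $y$ is the only in-neighbor of each of them.

For each vertex $v$, create a school $v$ with one seat and a student $\hat v$, and put $\mu(\hat v)=v$. School $v$ ranks students as follows:

- first, in any order, the students $\hat u$ for which $u\to v$ is an arc;
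- next, $\hat b$ if $v=a$, and $\hat a$ if $v=b$;
- next, $\hat v$;
- last, everyone else.

Students $\hat a$ and $\hat b$ find only $a$ and $b$ acceptable, and each prefers the other's school. Every other student finds only her own school acceptable. Then $\mu$ is individually rational, and its blocking pairs are $(\hat b,a)$ and $(\hat a,b)$.

Suppose that the cycles $C$ and $C'$ exist. Let $\lambda$ move the students on $C$ one step along $C$, and define $\lambda'$ likewise for $C'$. Then $\lambda$ answers $(\hat b,a)$ and $\lambda'$ answers $(\hat a,b)$. Since the cycles are disjoint, each student occupies at most two schools in $\{\mu,\lambda,\lambda'\}$. Whenever she moves, her school is taken by a student who outranks her. This family is therefore a defense of width two.

Conversely, let $\Lambda$ be a defense in which $\lambda$ answers $(\hat b,a)$ and $\lambda'$ answers $(\hat a,b)$. Under $\lambda$, student $\hat b$ stays at $b$ and student $\hat a$ leaves $a$. By part 3 of Lemma 2, every student who moves under $\lambda$ moves along an arc of $G$. Since $\lambda$ permutes the students, it moves $\hat a$ along a directed cycle $C$ that contains $a$ and avoids $b$. Similarly, $\lambda'$ moves $\hat b$ along a directed cycle $C'$ that contains $b$ and avoids $a$.

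Suppose that the two cycles share a vertex. Since they are distinct, some shared vertex $y$ has a successor $z$ on $C$ and a different successor $z'$ on $C'$. Thus $\lambda(\hat y)=z$ and $\lambda'(\hat y)=z'$.

Both $z$ and $z'$ are subdivision vertices. By (∗), school $z'$ admits only $\hat y$ and $\hat z'$ at $\mu$. Part 3 of Lemma 2 then implies that $z'$ holds $\hat z'$ under $\lambda$. So $z'$ admits $\hat y$ at $\lambda$, which gives $z\rhd_{\hat y}z'$. By symmetry, $z'\rhd_{\hat y}z$. This contradicts coherence, so the cycles are disjoint.

**Part 2.** Given a set $U$ of size $3r$ and a family $\mathcal T$ of three-element subsets of $U$, it is NP-complete to decide whether $\mathcal T$ contains $r$ pairwise disjoint sets (Garey and Johnson, 1979).

Create an unassigned student $j$ and the following schools. In each priority order, students within a group are ranked arbitrarily, and unmentioned students come last.

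| School | Quota | Students under $\mu$ | Priority groups, highest first |
|---|---|---|---|
| $s$ | $r$ | $g_1,\dots,g_r$ | all $t_T$; then $j$; then $g_1,\dots,g_r$ |
| $u\in U$ | 1 | $f_u$ | all $e_{T,u}$ with $T\ni u$; then $f_u$ |
| $T\in\mathcal T$ | 4 | $t_T$, and $e_{T,u}$ for $u\in T$ | all $f_u$ and all $g_l$; then $t_T$; then the three students $e_{T,u}$ |

Student $j$ finds only $s$ acceptable, and every other student finds only her own school acceptable. So $\mu$ is individually rational, and $(j,s)$ is its only blocking pair.

Suppose that $\mathcal C\subseteq\mathcal T$ consists of $r$ disjoint sets. For each $T\in\mathcal C$, move $t_T$ to $s$ and move $e_{T,u}$ to $u$ for every $u\in T$. Distribute the $4r$ students $f_u$ and $g_l$ among the $r$ vacated schools, four to each. The resulting reassignment $\lambda$ answers $(j,s)$. Every student who moves leaves a school that is then full of students who outrank her. So $\{\mu,\lambda\}$ is a defense of width two.

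Conversely, let $\lambda$ be a member of a defense that answers $(j,s)$. It fills $s$ with $r$ students $t_T$. For each such $T$, part 2 of Lemma 2 shows that school $T$ does not admit $t_T$ at $\lambda$. It therefore admits none of its three students $e_{T,u}$, and they must all leave.

At $\mu$, student $e_{T,u}$ is admitted only by $T$ and $u$. By part 3 of Lemma 2, $\lambda(e_{T,u})=u$. Each school $u$ has one seat, so these $r$ sets $T$ are pairwise disjoint. □

### A.4 Proof of Corollary 2

Every stable matching is an equilibrium outcome, by Theorem 1. A negative answer to the first question is thus certified by an unstable, individually rational matching with a defense of width at most $k$. A negative answer to the second is certified by two distinct individually rational matchings with such defenses. So both problems are in coNP.

For hardness, take the market in part 1 of the proof of Theorem 3. An equilibrium outcome is individually rational, and no student prefers a school with an empty seat to her assignment. For $v\notin\{a,b\}$, only $\hat v$ finds $v$ acceptable, so she must receive it. For the same reason, $\hat a$ and $\hat b$ must fill $a$ and $b$.

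The only candidates are therefore $\mu$ and the matching $\mu^*$ in which $\hat a$ and $\hat b$ exchange schools. Under $\mu^*$ everyone has her first choice, so $\mu^*$ is the unique stable matching. Both questions have a positive answer exactly when $\mu\notin\mathcal O_k(E)$, that is, when the two disjoint paths do not exist. □

### A.5 Proof of Proposition 1

Individual rationality and stability can be checked directly. We may therefore assume that $\mu$ is individually rational and unstable, that $k\ge2$, and that no blocking pair involves a school with an empty seat.

**Part 1.** Let $h$ be the common home. By Theorem 1, $\mu\in\mathcal O_k(E)$ if and only if $\mu$ has a defense of the form $\{\mu,\lambda\}$. By Lemma 2, $\lambda$ must permute the assigned students among the occupied schools so that:

- each school receives either its own student or one who outranks her;
- each school receives a student who outranks everyone who blocks with it;
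- $h$ keeps its student, if $h$ is a school.

Conversely, any such permutation forms a defense together with $\mu$. The three conditions restrict individual student–school pairs, so the question is whether a bipartite graph has a perfect matching.

**Part 2.** For each home $h$, choose a vector $p^h\in\{0,\dots,|I|\}^S$ such that:

- $p^h_a=0$ whenever $a$ is not full under $\mu$;
- $p^h_s>\pi_s(j)$ for every blocking pair $(j,s)$ with home $h$;
- $p^h_h\le\pi_h(i)$ for every $i\in\mu^{-1}(h)$, if $h$ is a school.

When $|S|$ is fixed, there are polynomially many choices. For each choice, we look for lists $L_i$ of length at most $k$, beginning with $\mu(i)$, for the students assigned by $\mu$. We require that, for every $h$, sending each of these students to her first listed school $a$ with $\pi_a(i)\ge p_a^h$ defines a reassignment $\lambda_h$ of $\mu$.

If such lists exist, then $c_a(\lambda_h)\ge p_a^h$ for all $a$. So $\lambda_h$ is stable at $L$ and answers all blocking pairs with home $h$. Lemma 2 then gives a defense of width at most $k$. Conversely, the defense in Theorem 1 yields such lists with $p_a^h=c_a(\lambda_h)$.

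Two students are interchangeable in this search if they have the same school under $\mu$ and satisfy the same inequalities $\pi_a(i)\ge p^h_a$. The number of these classes and the number of possible lists are bounded in terms of $|S|$. We can therefore enumerate, in polynomial time, how many students of each class use each list. □

### A.6 Proof of Proposition 2

Suppose that some student blocks an equilibrium outcome $\mu$ with school $s$, and let $j$ be the highest-priority such student. By Theorem 1, $(j,s)$ has an answer. So $s$ is occupied under $\mu$, and some student outranks $j$ at $s$. That student differs from the occupant, whom $j$ outranks, and neither of the two blocks with $s$. Each school is therefore in at most $n-2$ blocking pairs.

For even $n$, place one student at each school and divide the schools into pairs. Each school ranks the student of its paired school first and its own student last. Each student finds the paired school unacceptable, and ranks her own school last among the remaining schools, all of which are acceptable. This matching is individually rational and has $n(n-2)$ blocking pairs.

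Exchanging the students of one pair of schools answers every blocking pair involving either school. These $n/2$ exchanges, together with the matching itself, form a defense of width two. □

## References

Abdulkadiroğlu, A. and Sönmez, T. (2003). School choice: A mechanism design approach. *American Economic Review*, 93(3):729–747.

Arribillaga, R. P., Neme, P., and Torres-Martínez, J. P. (2026). Instability in constrained school choice. arXiv:2612.22354.

Azevedo, E. M. and Leshno, J. D. (2016). A supply and demand framework for two-sided matching markets. *Journal of Political Economy*, 124(5):1235–1268.

Bando, K. (2014). On the existence of a strictly strong Nash equilibrium under the student-optimal deferred acceptance algorithm. *Games and Economic Behavior*, 87:269–287.

Chen, Y. and Kesten, O. (2011). From Boston to Shanghai to deferred acceptance: Theory and experiments on a family of school choice mechanisms. Working paper.

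Chen, Y. and Kesten, O. (2017). Chinese college admissions and school choice reforms: A theoretical analysis. *Journal of Political Economy*, 125(1):99–139.

Dur, U. and Morrill, T. (2020). What you don't know can help you in school assignment. *Games and Economic Behavior*, 120:246–256.

Echenique, F. (2008). What matchings can be stable? The testable implications of matching theory. *Mathematics of Operations Research*, 33(3):757–768.

Ergin, H. (2002). Efficient resource allocation on the basis of priorities. *Econometrica*, 70(6):2489–2497.

Ergin, H. and Sönmez, T. (2006). Games of school choice under the Boston mechanism. *Journal of Public Economics*, 90(1–2):215–237.

Fortune, S., Hopcroft, J., and Wyllie, J. (1980). The directed subgraph homeomorphism problem. *Theoretical Computer Science*, 10(2):111–121.

Gale, D. and Shapley, L. S. (1962). College admissions and the stability of marriage. *American Mathematical Monthly*, 69(1):9–15.

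Gale, D. and Sotomayor, M. (1985). Some remarks on the stable matching problem. *Discrete Applied Mathematics*, 11(3):223–232.

Garey, M. R. and Johnson, D. S. (1979). *Computers and Intractability*. W. H. Freeman.

Gimbert, H., Mathieu, C., and Mauras, S. (2021). Constrained school choice with incomplete information. arXiv:2109.09089.

Haeringer, G. and Klijn, F. (2009). Constrained school choice. *Journal of Economic Theory*, 144(5):1921–1947.

Kesten, O. (2010). School choice with consent. *Quarterly Journal of Economics*, 125(3):1297–1348.

Romero-Medina, A. (1998). Implementation of stable solutions in a restricted matching market. *Review of Economic Design*, 3(2):137–147.

Roth, A. E. (1984). The evolution of the labor market for medical interns and residents: A case study in game theory. *Journal of Political Economy*, 92(6):991–1016.

Shen, W., Deng, Y., and Tang, P. (2015). Coalitional permutation manipulations in the Gale-Shapley algorithm. arXiv:1502.07823.

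Sotomayor, M. (2008). The stability of the equilibrium outcomes in the admission games induced by stable matching rules. *International Journal of Game Theory*, 36(3–4):621–640.

Troyan, P., Delacrétaz, D., and Kloosterman, A. (2020). Essentially stable matchings. *Games and Economic Behavior*, 120:370–390.

Xie, J. (2024). Games under the tiered deferred acceptance mechanism. arXiv preprint.
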